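\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\def\ep{\varepsilon}

\begin{document}

\title{OCONE LOCAL MARTINGALES\\ FROM FINITELY MANY REFLECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a continuous process starting from $0$. Brossard and Leuridan,
improving on Chaumont and Vostrikova, showed that a real-valued $M$ is an Ocone
local martingale (a Brownian motion run by an independent clock) if it obeys the
reflection principle at $0$ and along a sequence of positive levels tending
to~$0$.

We prove that finitely many reflections are enough, apart from an initial stretch
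of the path which no finite family can control. If the reflection principle holds
at three levels $0<a<b$ with $a/b$ irrational, then $M$ is an Ocone local
martingale from the moment when $|M|$ reaches $5(a+b)$. In $\R^d$, consider the
walls of an irreducible finite family of slabs containing the origin. The
reflection principle at these walls forces $M$ to become a standard Brownian
motion with an independent clock, after leaving a fixed ball, if and only if the
reflections in the walls generate a non-discrete group. Continuity is the only
other assumption on $M$. In dimension one, we also describe all symmetric laws
which obey the reflection principle at a given finite set of levels.
\end{abstract}

\noindent\textbf{MSC 2020:} 60G44, 60J65, 60G09, 20F55.\\
Keywords: Ocone martingales, reflection principle, reflection groups.

\section{Introduction}

Let $(M_t)_{t\ge0}$ be a continuous process in $\R^d$ with $M_0=0$. We call $M$
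an \emph{Ocone local martingale} if it has the law of $(\beta_{A_t})_{t\ge0}$,
where $\beta$ is a standard Brownian motion in $\R^d$ and $A$ is an independent
real-valued continuous non-decreasing process with $A_0=0$. For $d=1$,
Ocone~\cite{Ocone} showed that these are the continuous local martingales whose
law is unchanged when the increments are multiplied by any predictable sign. He
also showed that it suffices to test the signs which change once, at a
deterministic time.

How few symmetries are needed? Dubins, \'Emery and Yor~\cite{DEY} showed that,
for divergent continuous local martingales, the single sign process
$\mathrm{sgn}(M)$ is enough if and only if the L\'evy transformation is ergodic.
A recent preprint of Ling~\cite{Ling} proves this ergodicity. Chaumont and
Vostrikova~\cite{CV}, who asked for minimal families of symmetries, turned to the
reflection principle, which makes sense for every continuous process.

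For an affine hyperplane $H$ of $\R^d$, let $s_H$ be the orthogonal reflection in
$H$ and let $T_H(w)$ be the first time at which the path $w$ meets $H$. Set
$$
\rho_H(w)(t)=\begin{cases} w(t)&\text{if } t\le T_H(w),\\
s_H(w(t))&\text{if } t\ge T_H(w).\end{cases}
$$
We say that $H$ is a \emph{mirror} of $M$, or of its law, if $\rho_H(M)$ has the
same law as $M$. When $d=1$, hyperplanes are levels. The strongest known converse
to the reflection principle is the following, proved in~\cite{CV} with the
additional levels $2a_n$.

\begin{theorem}[Brossard and Leuridan~\cite{BL}]\label{t.bl}
Let $d=1$. If $0$ and all terms of a positive sequence $a_n\to0$ are mirrors of
$M$, then $M$ is an Ocone local martingale.
\end{theorem}

Each of these characterisations involves infinitely many changes of sign, at
arbitrarily small scales. With finitely many levels, there are two obstructions.
First, a symmetric process may do anything until it meets a non-zero level.
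Second, every integer is a mirror of the linearly interpolated simple random
walk. One might also expect a third: each reflection acts only once, so it seems
to say little about what the path does after it has passed all the levels.

We show that there is no third obstruction. Given a stopping time $\tau$ of the
natural filtration of $M$, say that $M$ is an \emph{Ocone local martingale after
$\tau$} if, almost surely on $\{\tau<\infty\}$, the conditional law of
$(M_{\tau+t}-M_\tau)_{t\ge0}$ given the path up to $\tau$ is the law of an Ocone
local martingale. Let $\tau_R$ be the first time at which the norm of the path
equals $R$.

\begin{theorem}\label{t.three}
Let $d=1$. Assume that $M$ has three mirrors $c_1<c_2<c_3$ such that
$c_1\le0\le c_3$ and $(c_3-c_2)/(c_2-c_1)$ is irrational. Then $M$ is an Ocone
local martingale after $\tau_R$, with $R=11(c_3-c_1)$. For the levels $0<a<b$,
one may take $R=5(a+b)$.
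\end{theorem}

Thus three identities in law imply that, from time $\tau_R$ on, $M$ has a
quadratic variation, is a local martingale and is conditionally Gaussian.

The irrationality condition is a special case of a geometric one. A \emph{slab}
is the closed region between two distinct parallel hyperplanes, its
\emph{walls}. A family of slabs is \emph{irreducible} if their normals span
$\R^d$ and cannot be split into two non-empty mutually orthogonal sets. Our main
result is the following dichotomy.

\begin{theorem}\label{t.main}
Let $\HH$ be the set of walls of an irreducible finite family of slabs of $\R^d$,
each containing the origin. Let $\Gamma$ be the group of isometries generated by
the $s_H$, $H\in\HH$.
\begin{enumerate}
\item If $\Gamma$ is not discrete, there exists a finite $R$, depending only on
$\HH$, such that every continuous process starting from $0$ and having all
elements of $\HH$ as mirrors is an Ocone local martingale after $\tau_R$.
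\item If $\Gamma$ is discrete, no such $R$ exists. Indeed, some process having
all elements of $\HH$ as mirrors moves along polygonal lines at unit speed and
leaves every ball with positive probability.
\end{enumerate}
\end{theorem}

For example, take the four lines bounding a parallelogram which contains the
origin and whose smaller angle is not $\pi/6$, $\pi/4$, $\pi/3$ or $\pi/2$. By
the crystallographic restriction, $\Gamma$ is not discrete. So these four
reflections force the process to become a time-changed planar Brownian motion.
Discrete reflection groups are the setting in which the reflection principle is
normally used to compute (see for instance~\cite{DM,IT}).
Theorem~\ref{t.main} says that, for slabs, they are exactly the cases in which
it fails to identify the process.

Irreducibility serves to obtain a single clock. For a reducible family, one can
apply the theorem to each irreducible component, after conditioning on the
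projection of the path on its orthogonal complement. The assumption that the
mirrors come in parallel pairs cannot simply be dropped. In the plane, exchange
the coordinates of $(\beta^1_t,\beta^2_{2t})$ with probability $1/2$. The
diagonal and all lines parallel to the axes are then mirrors, yet the two clocks
differ. We do not treat families without parallel pairs. In particular, we do not
know whether the three sides of a generic triangle are enough.

The proof goes as follows. When the path meets a mirror, that mirror is used up,
but the images of the other mirrors become mirrors of the conditional law of the
future. Section~\ref{s.stab} turns this remark into deterministic rules.
Section~\ref{s.three} shows that, for parallel mirrors, these rules run a
Euclidean algorithm which reaches all small scales before the path has travelled
a bounded distance. Section~\ref{s.slabs} obtains the same conclusion in $\R^d$
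from the non-discreteness of $\Gamma$. The two theorems are proved in
section~\ref{s.proof}. Section~\ref{s.cons} contains the classification in
dimension one and two corollaries.

We work on the space of all continuous paths from $\R_+$ to $\R^d$, with
coordinate process $X$ and uncompleted natural filtration $(\FF_t)$. The letter
$Q$ denotes a probability on this space. For a stopping time $\tau$ and a path
$w$ with $\tau(w)<\infty$, we write $Q^w_\tau$ for a regular conditional law of
$(X_{\tau+t})_{t\ge0}$ given $\FF_\tau$.

\section{Stability properties}\label{s.stab}

Fix a countable set $\HH$ of hyperplanes and a path $w$. We say that a hyperplane
$K$ is \emph{live} at time $t$, and write $K\in\LL_t(w)$, if this follows from
finitely many applications of the rules below.
\begin{itemize}
\item[(L0)] The elements of $\HH$ are live at time $0$.
\item[(L1)] If $K$ is live at time $s\le t$ and $w$ does not meet $K$ during
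$[s,t)$, then $K$ is live at time $t$.
\item[(L2)] If $K$ and $K'$ are live at time $t$ and $w(t)\in K$, then $s_K(K')$
is live at time $t$.
\end{itemize}

\begin{lemma}\label{l.flow}
The set $\LL_s(w)$ is countable and depends only on the restriction of $w$ to
$[0,s]$. The sets $\LL_{s+t}(w)$, $t\ge0$, are those obtained from the path
$w(s+\cdot)$ and the initial set $\LL_s(w)$.

If $w(s)\in K\in\LL_s(w)$ and $w'$ is obtained by applying $s_K$ to $w$ after
time $s$, then $\LL_t(w')=s_K(\LL_t(w))$ for every $t\ge s$.
\end{lemma}

\begin{proof}
Live hyperplanes lie in the orbit of $\HH$ under the countable group generated by
the $s_H$, $H\in\HH$. The rules never go back in time, and an application of (L1)
across time $s$ can be split at $s$. This gives the first two statements. For the
third, $\LL_s(w')=\LL_s(w)$ is invariant under $s_K$ by (L2), and the rules
commute with isometries.
\end{proof}

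The next proposition explains the definition. Its proof rests on the conjugation
of one reflection by another, as in section~2 of~\cite{BL}.

\begin{proposition}\label{p.live}
Assume that the elements of $\HH$ are mirrors of $Q$, and let $\tau$ be a
stopping time. Then for $Q$-almost every $w$ with $\tau(w)<\infty$, every element
of $\LL_{\tau(w)}(w)$ is a mirror of $Q^w_\tau$.
\end{proposition}

\begin{proof}
Given a stopping time $S$ and a hyperplane $K$, let
$T=\inf\{t\ge S:X_t\in K\}$ and let $\rho$ be the map which applies $s_K$ to the
path after time $T$. By Galmarino's test (\cite{RY}, chapter~I, exercise~4.21),
$\rho$ preserves $T$ and every event of $\FF_T$. Call the pair $(S,K)$
\emph{admissible} if $\rho$ preserves $Q$.

Let $(S,K)$ and $(S',K')$ be admissible, with times $T,T'$ and maps $\rho,\rho'$.
Set
$$E=\{S'\le T\le T',\ T<\infty\},\qquad K''=s_K(K'),$$
and let $S''$ equal $T$ on $E$ and $+\infty$ elsewhere. We claim that $(S'',K'')$
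is admissible. Denote its time and map by $T''$ and $\rho''$. The event $E$
belongs to $\FF_{T\wedge T'}$, so it is invariant under $\rho$ and $\rho'$. For
$w\in E$, one has $T'(\rho(w))=T''(w)$. Hence $\rho\circ\rho'\circ\rho$ leaves
$w$ unchanged up to time $T''(w)$ and applies $s_Ks_{K'}s_K=s_{K''}$ afterwards.
Thus $\rho''$ equals $\rho\circ\rho'\circ\rho$ on $E$ and the identity outside
$E$, which proves the claim.

Let $\PP$ be the countable set of admissible pairs obtained from the pairs
$(0,H)$, $H\in\HH$, by repeating this operation. The sets
$$\{K:\ S(w)\le t\le T(w)\text{ for some }(S,K)\in\PP\},\qquad t\ge0,$$
are stable under the three rules. For (L2), note that $S(w)\le t\le T(w)$ and
$w(t)\in K$ force $T(w)=t$. So these sets contain the sets $\LL_t(w)$.

Finally, fix $(S,K)\in\PP$ and an event $F\in\FF_\tau$ contained in
$\{S\le\tau\le T,\ \tau<\infty\}$. Then $F\in\FF_T$, so $\rho$ preserves the
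restriction of $Q$ to $F$. On $F$, the map $\rho$ does not change $\tau$ and acts
on $X_{\tau+\cdot}$ as $\rho_K$. Hence $K$ is a mirror of $Q^w_\tau$ for almost
every $w$ in $\{S\le\tau\le T,\ \tau<\infty\}$. Since $\PP$ is countable, the
result follows.
\end{proof}

\section{Reflections at three levels}\label{s.three}

This section and the next are deterministic. Fix a path $w$ and a unit vector
$u$. Set $x(t)=u\cdot w(t)$ and identify each real $c$ with the hyperplane
$\{y:u\cdot y=c\}$.

Let $D$ be a finite non-empty set of positive numbers. We say that the
\emph{pattern} $(c;D)$, with normal $u$, holds at time $t$ if
$$|x(t)-c|\le\min D\quad\text{and the levels $c\pm a$, $a\in D$, are live at time
$t$.}$$
The same is then true for every non-empty subset of $D$. A \emph{grid} of mesh
$\delta>0$ is a set of levels $G=c+\delta\Z$. We use the following terms.
\begin{itemize}
\item A slab is \emph{active} at time $t$ if it contains $w(t)$ and its walls are
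live. This is a pattern with one element.
\item A grid is \emph{present} if it contains the walls of an active slab.
\item A grid $G$ of mesh $\delta$ is \emph{active} if the pattern
$(c;\{\delta,2\delta\})$ holds for some $c\in G$. It then provides an active slab
of width $2\delta$.
\end{itemize}
Starting from a time $s$, we say that something happens \emph{within distance
$r$} if it happens no later than the first time $t\ge s$ such that
$|x(t)-x(s)|=r$, whenever this time is finite. Such bounds add up along
successive steps. Our aim is the following result.

\begin{proposition}\label{p.euclid}
Assume that the pattern $(x(s);\{a,b\})$ holds at time $s$, with $a<b$. Then a
grid of mesh at most $b$ is active within distance $5(a+b)$. If $a/b$ is
irrational, grids of arbitrarily small mesh are active within this distance.
\end{proposition}

Everything is deduced from one elementary step.

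\begin{lemma}\label{l.step}
Assume that $(c;D)$ holds at time $s$. Set $e=\min D$ and
$t=\inf\{t'\ge s:|x(t')-c|=e\}$. Then $(c;D)$ holds at every finite time of
$[s,t]$. If $t$ is finite, the pattern $(x(t);D')$ also holds at time $t$, where
$$D'=\{a\pm e:a\in D\}\setminus\{0\}.$$
\end{lemma}

\begin{proof}
The first statement is (L1). The level $x(t)=c\pm e$ is live at time $t$, so by
(L2) the set of live levels is symmetric about it.
\end{proof}

The three configurations in the next lemma are not new. The doubling slab is the
second counterexample of~\cite{CV}, active grids correspond to the levels $0,1,2$
of the same paper, and the map $\{a,b\}\mapsto\{2a,b-a\}$ is the doubling map
of~\cite{BL}.

\begin{lemma}\label{l.persist}
Let $s\le t$.
\begin{enumerate}
\item A slab of width $\ell$ which is active at time $s$ has a \emph{descendant},
active at time $t$, which contains $w([s,t])$ and whose walls lie in the grid of
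mesh $\ell$ through the original walls. Its width has the form $2^k\ell$,
$k\ge0$, and is at most $\max(2\ell,4\omega)$, where $\omega$ is the oscillation
of $x$ on $[s,t]$. In particular, a present grid remains present.
\item An active grid remains active.
\item If a pattern with two elements $a<b$ holds at time $s$, then a pattern with
two elements, of sum at most $2(a+b)$, holds at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We iterate lemma~\ref{l.step}. For the first point, each time the path meets a
wall, replace the slab by the slab twice as wide centred on this wall. After the
first replacement, reaching width $4h$ requires a displacement $h$. For the
second point, $\{\delta,2\delta\}'$ contains $\{\delta,2\delta\}$, and the centre
moves by $\pm\delta$.

For the third point, $\{a,b\}'$ contains $2a$ and $b-a$, whose sum is $a+b$. They
are distinct unless $b=3a$. In that case $\{a,b\}'=\{2a,4a\}$ and the second
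point takes over.

In all cases, the successive minima do not tend to $0$ (in the third, a minimum
below $(a+b)/4$ is doubled). By continuity of $w$, only finitely many steps occur
before time $t$.
\end{proof}

The next two lemmas make up one round of the Euclidean algorithm.

\begin{lemma}\label{l.triple}
Assume that $(x(s);\{p,q,p+q\})$ holds at time $s$, with $p\le q$. Then a grid of
mesh $p$ is active within distance $q$. If $p<q$, one of its translates by
$\pm2q$ is also active within distance $3q-2p$.
\end{lemma}

\begin{proof}
If $p=q$, there is nothing to prove. Otherwise, apply lemma~\ref{l.step} three
times. After distance $p$, we have a pattern containing $\{q-p,q,q+p\}$. From
this subset, after a further distance $q-p$, we get a pattern
$$(c;\{p,\ 2p,\ 2q-2p,\ 2q-p,\ 2q\}),$$
where $c$ is the current position. So $c+p\Z$ is active. From the last three
elements, after a further distance $2q-2p$, we get a pattern containing
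$\{p,2p\}$ and centred at $c\pm(2q-2p)$.
\end{proof}

\begin{lemma}\label{l.twogrids}
Assume that a grid $G$ of mesh $\delta$ and its translate $G+\eta$ are active at
time $s$, with $0<\eta\le\delta/2$. Then, within distance $2\delta$, there is a
time $t$ at which $(x(t);\{\eta,\delta,\eta+\delta\})$ holds.
\end{lemma}

\begin{proof}
Changing $u$ into $-u$ and exchanging the two grids if needed, we may assume that
$x$ reaches $x(s)+2\delta$ before $x(s)-2\delta$. Let $c$ be the point of $G$ in
$(x(s)+\delta,x(s)+2\delta]$, and let $t$ be the first time after $s$ at which
$x$ equals $c$.

For either grid, follow the patterns $\{\delta,2\delta\}$ given by
lemma~\ref{l.step}, and let $c'$ be the centre in use just before time $t$. This
pattern still holds at time $t$, so $c\le c'+\delta$. Moreover $c'<c$, since $c'$
is either the initial centre, which is at most $x(s)+\delta$, or a value taken by
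$x$ during $[s,t)$. Hence the live levels $c'+\delta$ and $c'+2\delta$ are the
two smallest points of that grid in $[c,+\infty)$.

Thus $c$, $c+\delta$, $c+\eta$ and $c+\eta+\delta$ are live at time $t$. As
$x(t)=c$, rule (L2) gives the result.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.euclid}]
After distance $a$, the pattern $\{2a,b-a,a+b\}$ holds, centred at the current
position. It has the form $\{p_0,q_0,p_0+q_0\}$ with $p_0\le q_0$ and
$p_0+q_0=a+b$. Lemma~\ref{l.triple} gives the first statement.

If $a/b$ is irrational, so is $p_0/q_0$. Suppose that $\{p_n,q_n,p_n+q_n\}$
holds, centred at the current position, with $p_n<q_n$ and $p_n/q_n$ irrational.
By lemmas~\ref{l.triple} and~\ref{l.twogrids}, within distance $3q_n$ a grid of
mesh $p_n$ is active and a pattern of the same kind holds, with
$$p_{n+1}=\mathrm{dist}(2q_n,p_n\Z)\in(0,p_n/2],\qquad q_{n+1}=p_n.$$
The ratio $p_{n+1}/q_{n+1}$ is again irrational. So $p_n\to0$, and the total
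distance required is at most
$$a+3\sum_{n\ge0}q_n\le a+3q_0+6p_0=3(a+b)+a+3p_0\le5(a+b),$$
because $a$ and $p_0$ are at most $(a+b)/2$.
\end{proof}

\begin{corollary}\label{c.twoslabs}
Assume that two disjoint grids with normal $u$ are present, through slabs of
width at most $r$. Then a grid with normal $u$ and mesh at most $r$ is active
within distance $11r$. If the two grids have the same mesh $\ell$ and differ by a
shift which is not in $\Q\ell$, grids of arbitrarily small mesh are active within
this distance.
\end{corollary}

\begin{proof}
The two slabs have four distinct walls. Within distance $r$, the path meets one
of them for the first time. The three others are then live and at distance at
most $r$, and their three distances are not all equal. By (L2), a pattern
$\{a,b\}$ with $a<b\le r$ holds. Under the second assumption, taking one
remaining wall from each slab makes $a/b$ irrational. Apply
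proposition~\ref{p.euclid}.
\end{proof}

\section{Reflections in the walls of slabs}\label{s.slabs}

Let $\HH$ and $\Gamma$ be as in theorem~\ref{t.main}. Call the slabs
$\Sigma_1,\dots,\Sigma_m$. Let $u_i$ be a unit normal of $\Sigma_i$, let $\ell_i$
be its width, and let $G_i$ be the grid of mesh $\ell_i$ through its walls. The
linear parts of the elements of $\Gamma$ form the group $W$ generated by the
linear reflections $\sigma_i$ along the $u_i$.

The group $W$ acts irreducibly on $\R^d$. Indeed, a subspace which is invariant
under $\sigma_i$ either contains $u_i$ or is orthogonal to it.

\begin{proposition}\label{p.fine}
If $\Gamma$ is not discrete, there exists $R$ with the following property. Let
$w$ be a path starting from $0$ such that $\tau_R(w)<\infty$, and let $\ep>0$.
Then, for some $\sigma\in O(d)$, grids with normals
$\sigma u_1,\dots,\sigma u_m$ and meshes at most $\ep$ are active at time
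$\tau_R(w)$.
\end{proposition}

The results of section~\ref{s.three} require the path to travel in a prescribed
direction, which it need not do. We get round this by folding it.

\begin{lemma}\label{l.fold}
There exists $C$, depending only on $u_1,\dots,u_m$, with the following property.
Assume that slabs with normals $u_1,\dots,u_m$ and widths at most $r$ are active
at time $s$, and that $t=\inf\{t'\ge s:|w(t')-w(s)|=Cr\}$ is finite. Then for
every unit vector $u$, there exist a path $w'$ and an isometry $\gamma$ such that
\begin{itemize}
\item $w'=w$ on $[0,s]$;
\item $w'(t')=\gamma(w(t'))$ and $\LL_{t'}(w')=\gamma(\LL_{t'}(w))$ for every
$t'\ge t$;
\item $|u\cdot(w'(t)-w'(s))|\ge11r$, and $|w'-w'(s)|\le2Cr$ on $[s,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
By irreducibility, for all unit vectors $u$ and $y$, some $\sigma\in W$ satisfies
$u\cdot\sigma y\ne0$. By compactness, there exist $N$ and $\kappa\in(0,1]$ such
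that one can always achieve $|u\cdot\sigma y|\ge\kappa$ with a product $\sigma$
of at most $N$ reflections $\sigma_i$. Set $C=(11+2N)/\kappa$.

Take $w(s)$ as origin, and define the $i$-th fold of a path as follows. If its
position $y$ at time $t$ lies in the $i$-th slab, do nothing. Otherwise the path
has met, during $[s,t]$, the wall beyond which $y$ lies. Reflect the path in this
wall from its first visit in $[s,t]$ on. In both cases, the new position at time
$t$ is within $2r$ of $\sigma_iy$, and the norm of each point of the path
increases by at most $2r$. The wall is live at the time of the reflection, so
lemma~\ref{l.flow} applies.

Choose $\sigma$ as above for $u$ and $w(t)/|w(t)|$, and perform the corresponding
folds. The resulting path satisfies $|u\cdot w'(t)|\ge\kappa Cr-2Nr=11r$, and its
norm on $[s,t]$ is at most $(C+2N)r\le2Cr$.
\end{proof}

Replacing $(w,s)$ by $(w',t)$ will be called a \emph{move along $u$}, of
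\emph{cost} $Cr$. The $m$ slabs used are the \emph{steering slabs}. A move does
not affect the past, so lemma~\ref{l.persist} preserves everything obtained
before it. From the end of a move on, the new path and its live hyperplanes are
the images of the original ones under a single isometry.

Consequently, the original path is displaced by at most the cost during each
move. If $\tau_R(w)$ is finite, any finite sequence of moves of total cost at
most $R$ is therefore completed by time $\tau_R(w)$. To prove
proposition~\ref{p.fine}, it is enough to produce active grids with normals
$u_1,\dots,u_m$ and meshes at most $\ep$, at a total cost bounded independently
of $w$ and $\ep$.

We always choose $r$ at least as large as the widths and meshes in use, and we
rely on three operations.
\begin{itemize}
\item[(A)] \emph{Taking images.} During a move along $u_i$, the path meets a live
wall $K$ of the $i$-th steering slab. By (L2), $s_K$ then maps active slabs,
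present grids and active grids to objects of the same kind. Hence, for a given
$\sigma\in W$, a bounded number of moves turns an active grid with normal $v$
into one with normal $\sigma v$ and the same mesh. The same holds for active
slabs, whose width is multiplied by a power of $2$.
\item[(B)] \emph{Translating.} Suppose that a slab with normal $v$ and width
$\ell$ is active. During a move along $v$, the path meets one of its walls $c$,
then one of the live levels $c\pm\ell$. The product of the two reflections is a
translation by $\pm2\ell v$. So every present (respectively active) grid acquires
a present (respectively active) translate by this vector.
\item[(C)] \emph{Refining.} Suppose that two parallel grids with the same mesh
are active, at distance $\eta>0$ from each other. By lemmas~\ref{l.twogrids}
and~\ref{l.triple}, one move along their normal gives a parallel active grid of
mesh $\eta$.
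\end{itemize}

\begin{proof}[Proof of proposition~\ref{p.fine}]
In the first three steps, the steering slabs are the descendants of the
$\Sigma_i$. These steps use a bounded number of moves. By lemmas~\ref{l.persist}
and~\ref{l.fold}, each move multiplies the bound $r$ by at most a constant. Their
total cost is thus bounded in terms of $\HH$ alone.

\medskip\noindent\emph{Step 1: a first active grid when $W$ is infinite.}
The orbit $Wu_1$ spans $\R^d$, so $W$ acts faithfully on it, and it is infinite.
It therefore contains distinct vectors which are arbitrarily close. Hence we can
fix $u_*\in Wu_1$ such that
$$3/4<u_1\cdot u_*<1.$$
Neither $2u_1\cdot u_*$ nor $4u_1\cdot u_*$ is an integer.

By (A), we get active slabs with normals $u_1$ and $u_*$, whose widths are
$\ell_1$ times powers of $2$. Call these widths $\ell'\le\ell$, so that
$\ell\Z\subset\ell'\Z$. Apply (B) with the slab of width $\ell'$ to the grid of
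mesh $\ell$ through the walls of the other slab. This grid is shifted along its
normal by $\pm2\ell'u_1\cdot u_*$, which is not in $\ell\Z$. Two disjoint
parallel grids are now present. By corollary~\ref{c.twoslabs}, one more move
gives an active grid.

\medskip\noindent\emph{Step 2: arbitrarily fine grids in one direction when $W$
is finite.} We show that, for some $j$, a translate of $G_j$ by a shift outside
$\Q\ell_j$ can be made present. Since $G_j$ is present too,
corollary~\ref{c.twoslabs} then gives, after one more move, active grids with
normal $u_j$ and arbitrarily small mesh.

Suppose first that $\ell_i\,\sigma u_i\cdot u_j\notin\Q\ell_j$ for some $i$, $j$
and $\sigma\in W$. By (A), we get an active slab with normal $\sigma u_i$ and
width $2^k\ell_i$. It suffices to apply (B) with this slab to $G_j$.

Suppose now that this never happens. Let $V$ be the additive group generated by
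the vectors $2\ell_i\,\sigma u_i$. Then $V$ is invariant under $W$, and
$V\cdot u_j\subset\Q\ell_j$ for every $j$. The translations in $\Gamma$ form a
subgroup $\Lambda$ of finite index, so $\Lambda$ is finitely generated and not
discrete. If $\Lambda\cdot u_j$ were contained in $\Q\ell_j$ for every $j$, all
these groups would be cyclic and $\Lambda$ would be discrete. So there exist
$\lambda\in\Lambda$ and $j$ such that $\lambda\cdot u_j\notin\Q\ell_j$.

Write the translation by $\lambda$ as $s_{H_n}\cdots s_{H_1}$, with
$H_1,\dots,H_n\in\HH$, and make moves along the normals of $H_1,\dots,H_n$ in
turn. By (A), the grid $s_{K_n}\cdots s_{K_1}(G_j)$ becomes present, where $K_k$
and $H_k$ belong to the same grid $G_i$. Each $s_{K_k}$ is $s_{H_k}$ followed by
a translation in $V$. Hence $s_{K_n}\cdots s_{K_1}$ is the translation by
$\lambda+v$ for some $v\in V$, and $(\lambda+v)\cdot u_j\notin\Q\ell_j$.

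\medskip\noindent\emph{Step 3: active grids in all directions $u_i$.}
Suppose that a grid with normal $v$ and mesh $\delta$ is active, and that
$u_i\cdot v\ne0$. After one move along $u_i$, the descendant of $\Sigma_i$ has
width $\ell>4\delta$. Let $G$ be the grid of mesh $\ell$ through its walls.
By (B), a translate of $G$ by $\pm4\delta v$ becomes present. It is disjoint from
$G$, since $0<4\delta|u_i\cdot v|<\ell$. Corollary~\ref{c.twoslabs} then gives an
active grid with normal $u_i$.

Start from a grid given by step~1 or~2. By irreducibility, we obtain active grids
with all the normals $u_1,\dots,u_m$. Their meshes are at most some $h_0$ which
depends only on $\HH$.

\medskip\noindent\emph{Step 4: a fine grid refines the others.}
Suppose that grids with normals $u_1,\dots,u_m$ and meshes at most $h$ are
active. They provide steering slabs of width at most $2h$ at all later times, so
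we may from now on take $r=2h$ in every move.

Let $\delta_i$ and $\delta_j$ be two of these meshes, with $u_i\cdot u_j\ne0$ and
$\delta_i>4\delta_j$. By (B), the $i$-th grid acquires an active translate,
shifted by $\pm4\delta_j\,u_i\cdot u_j$ along its normal. The distance between
these two grids lies in $(0,4\delta_j]$. So (C) gives an active grid with normal
$u_i$ and mesh at most $4\delta_j$. By irreducibility, if one of the $m$ grids
has mesh $\delta$, then at most $2m$ moves bring all the meshes below
$4^m\delta$.

\medskip\noindent\emph{Step 5: conclusion.}
If $W$ is finite, take from step~2 a grid of mesh at most
$\min(h_0,4^{-m}\ep)$ and apply step~4. The additional cost is at most $4mCh_0$,
whatever $\ep$.

If $W$ is infinite, assume as in step~4 that the meshes are at most $h$. Let $G$
be the grid with normal $u_1$ and let $\delta$ be its mesh. By (A), we get an
active grid with normal $u_*$ and mesh $\delta$. By (B), $G$ acquires an active
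translate, shifted by $\pm4\delta\,u_1\cdot u_*\notin\delta\Z$. By (C), we get an
active grid with normal $u_1$ and mesh at most $\delta/2$.

Do this $2m+1$ times and apply step~4. All the meshes are now at most $h/2$, and
the number of moves used is at most some $N_0$ which depends only on $\HH$.
Repeating the procedure with $h=h_0,h_0/2,h_0/4,\dots$, we reach meshes below any
$\ep$ at an additional cost of at most
$$\sum_{k\ge0}2N_0C\,2^{-k}h_0=4N_0Ch_0.\qedhere$$
\end{proof}

\section{Proof of the main theorems}\label{s.proof}

We return to probability. For $k\in O(d)$ and $t\ge0$, let $k_t$ be the map which
applies $k$ to the increments of the path after time $t$. For $d=1$, the next
lemma is Ocone's characterisation by reflections at fixed times~\cite{Ocone}. We
prove it by the reverse martingale argument which is usual for theorems of
de~Finetti type (see~\cite{Kallenberg}).

\begin{lemma}\label{l.ocone}
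Let $U$ be a non-trivial closed subgroup of $O(d)$ which acts irreducibly. If
$k_t$ preserves $Q$ for all $k\in U$ and $t\ge0$, then $X-X_0$ is an Ocone local
martingale under $Q$.
\end{lemma}

\begin{proof}
Let $dk$ be the Haar probability on $U$. By irreducibility, the random vector
$ky$ has mean $0$ and covariance $|y|^2I/d$. Hence
\begin{equation}\label{e.psi}
\psi(\xi,y):=\int_Ue^{i\xi\cdot ky}\,dk
=1-\frac{|\xi|^2|y|^2}{2d}+O(|\xi|^3|y|^3).
\end{equation}
Let $\Delta_{n,j}$ be the increment of $X$ on
$I_{n,j}=[j2^{-n},(j+1)2^{-n})$. Let $\GG_n$ be the $\sigma$-field generated by
the $|\Delta_{n',j}|$ for $n'\ge n$ and $j\ge0$, and let $\GG=\bigcap_n\GG_n$.

Take a step function $f:\R_+\to\R^d$ with bounded support, equal to a constant
$f_{n,j}$ on each $I_{n,j}$ when $n$ is large. Set
$$Z=\exp\Big(i\int f\cdot dX\Big),\qquad
V_n=\frac1{2d}\sum_j|f_{n,j}|^2|\Delta_{n,j}|^2.$$
By composing two maps of the form $k_t$, we can apply any $k\in U$ to the
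increments on a single interval $I_{n,j}$. This preserves $Q$ and every
$\GG_n$-measurable variable. Averaging over these maps gives
$$\E_Q[Z|\GG_n]=\E_Q\Big[\prod_j\psi(f_{n,j},\Delta_{n,j})\Big|\GG_n\Big].$$
By~\eqref{e.psi} and the continuity of the paths, the product equals
$e^{-(1+\eta_n)V_n}$ for large $n$, where the complex numbers $\eta_n$ tend to
$0$ for each path. Now $|e^{-(1+\eta)v}-e^{-v}|\le|\eta|$ whenever $v\ge0$ and
$|\eta|\le1/2$. So $\E_Q[Z|\GG_n]-e^{-V_n}\to0$ in $L^1$. By reverse martingale
convergence,
\begin{equation}\label{e.limit}
e^{-V_n}\longrightarrow\E_Q[Z|\GG]\quad\text{in }L^1.
\end{equation}

Apply this to $f=\xi\one_{[0,t)}$, with $t$ dyadic and $\xi\ne0$. We find that
$d^{-1}\sum_{j<2^nt}|\Delta_{n,j}|^2$ converges in probability in $[0,+\infty]$
to a $\GG$-measurable variable $A_t$, and that
$\E_Q[e^{i\xi\cdot(X_t-X_0)}]=\E_Q[e^{-|\xi|^2A_t/2}]$. Letting $\xi\to0$ shows
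that $A_t$ is finite. For general $f$, \eqref{e.limit} now reads
$$\E_Q[Z|\GG]=\exp\Big(-\frac12\int|f|^2\,dA\Big).$$
So, given $\GG$, the process $X-X_0$ is centred Gaussian at dyadic times, with
covariance $A_{s\wedge t}I$. Its paths are continuous, so it is conditionally
Gaussian at all times and $A$ extends continuously to $\R_+$. Therefore $X-X_0$
has the law of $\beta_A$, with $\beta$ independent of $A$.
\end{proof}

\begin{proposition}\label{p.ocone}
Let $u_1,\dots,u_m$ be the unit normals of an irreducible family of slabs. Assume
that $X_0$ is constant under $Q$, and define live hyperplanes from a countable
set of mirrors of $Q$. Assume that for every $\ep>0$ there exists
$\sigma\in O(d)$ such that, for each $i$, a pattern with normal $\sigma u_i$ and
two elements of sum at most $\ep$ holds at time $0$. Then $X-X_0$ is an Ocone
local martingale under $Q$.
\end{proposition}

\begin{proof}
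Choose $\ep_n\to0$ such that the corresponding $\sigma^{(n)}$ converge to some
$\sigma\in O(d)$. Fix $t\ge0$ and $i$. By lemma~\ref{l.persist} and
proposition~\ref{p.live}, for almost every $w$ and every $n$, there is a slab
containing $w(t)$, with normal $\sigma^{(n)}u_i$ and width at most $2\ep_n$,
whose walls $K$ and $K'$ are mirrors of $Q^w_t$.

Let $\pi_n$ equal $\rho_K$ on $\{T_K<T_{K'}\}$, $\rho_{K'}$ on $\{T_{K'}<T_K\}$,
and the identity elsewhere. Each of these events is invariant under the map used
on it, so $\pi_n$ preserves $Q^w_t$. On paths starting from $w(t)$, the map
$\pi_n$ differs by at most $4\ep_n$ from the reflection of the whole path in the
hyperplane through $w(t)$ orthogonal to $\sigma^{(n)}u_i$. Test against bounded
continuous functionals and let $n\to\infty$. This shows that $Q^w_t$ is invariant
under the reflection in the hyperplane through $w(t)$ orthogonal to $\sigma u_i$.

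Thus the closed group of all $k\in O(d)$ such that $k_t$ preserves $Q$ for every
$t$ contains the reflections along $\sigma u_1,\dots,\sigma u_m$. It is
non-trivial and acts irreducibly, so lemma~\ref{l.ocone} applies.
\end{proof}

Applied to the patterns $(0;\{a_n,a_{n'}\})$, this proposition gives
theorem~\ref{t.bl} again. Note that an active grid of mesh $\delta$ provides a
pattern with two elements of sum $3\delta$.

\begin{proof}[Proof of theorem~\ref{t.three}]
Let $Q$ be the law of $M$ and $\HH=\{c_1,c_2,c_3\}$. Within distance $c_3-c_1$,
the path meets $\HH$. At the first such time, a pattern $\{a,b\}$ holds, where
$a$ and $b$ are the distances to the two other levels. Their ratio is irrational
and their sum is at most $2(c_3-c_1)$. For the levels $0<a<b$, this happens at
time $0$.

By proposition~\ref{p.euclid}, grids of arbitrarily small mesh are active at time
$\tau_R$, whenever this time is finite. By proposition~\ref{p.live}, for almost
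every $w$ with $\tau_R(w)<\infty$, the elements of $\LL_{\tau_R(w)}(w)$ are
mirrors of $Q^w_{\tau_R}$. Apply proposition~\ref{p.ocone} to this law and this
set of mirrors.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.main}]
The first part is proved in the same way, with proposition~\ref{p.fine} in place
of proposition~\ref{p.euclid}.

For the second part, we use a ray which is reflected or transmitted at random at
each wall, as in the billiard walks of~\cite{DJM}. Since $\Gamma$ is discrete,
the stabiliser $\Gamma_0$ of the origin is finite, and each ball meets only
finitely many hyperplanes of the orbit $\Gamma\HH$. Choose a unit vector $v$,
parallel to none of them, such that no point $tv$ with $t>0$ lies on two of them.
This excludes only countably many proper linear subspaces. Let $t_1<t_2<\cdots$
be the positive times at which $tv$ lies on a hyperplane of $\Gamma\HH$, call
these hyperplanes $K_1,K_2,\dots$, and set $t_0=0$.

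Let $\gamma_0$ be uniform on $\Gamma_0$ and let $\xi_1,\xi_2,\dots$ be uniform on
$\{0,1\}$, all independent. Set
$$\gamma_n=\gamma_0\,s_{K_1}^{\xi_1}\cdots s_{K_n}^{\xi_n},\qquad
M_t=\gamma_n(tv)\quad\text{for }t_n\le t\le t_{n+1}.$$
This process starts from $0$ and moves along a polygonal line at unit speed. For
every $R$, one has $|M_R|=R$ with positive probability. As its paths have finite
variation and are never constant, $M$ is not an Ocone local martingale after
$\tau_R$.

Let $H\in\HH$. If $0\in H$, the map $\rho_H$ replaces $\gamma_0$ by
$s_H\gamma_0$, which preserves the law. Otherwise, $M$ first meets $H$ at time
$t_\nu$, where $\nu=\inf\{n\ge1:\gamma_{n-1}(K_n)=H\}$, and never meets it if
$\nu=\infty$. On $\{\nu=n\}$ one has $s_H\gamma_{n-1}=\gamma_{n-1}s_{K_n}$, so
$\rho_H$ replaces $\xi_n$ by $1-\xi_n$. Since $\{\nu=n\}$ depends only on
$\gamma_0,\xi_1,\dots,\xi_{n-1}$, the law is preserved again.
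\end{proof}

\section{Consequences}\label{s.cons}

In dimension one, the initial stretch can be described exactly. Let $D_0$ be a
finite non-empty set of positive numbers, and set
$$e_n=\min D_n,\qquad D_{n+1}=\{a\pm e_n:a\in D_n\}\setminus\{0\}.$$
Define stopping times by $\theta_0=0$,
$\theta_{n+1}=\inf\{t\ge\theta_n:|X_t-X_{\theta_n}|=e_n\}$ and
$\zeta=\lim_n\theta_n$. The reflection at time $\theta_n$ is the map which
changes the sign of the increments after $\theta_n$.

\begin{theorem}\label{t.class}
Let $d=1$ and $X_0=0$ under $Q$. All levels of $\{0\}\cup D_0$ are mirrors of $Q$
if and only if the reflections at the times $\theta_n$ preserve $Q$ and $X$ is an
Ocone local martingale after $\zeta$.

If $D_0$ contains $a$ and $b$ with $a/b$ irrational, then
$\sum_ne_n\le5(a+b)$. Otherwise $\zeta=\infty$ for every path.
\end{theorem}

\begin{proof}
Take $\HH=\{0\}\cup D_0$. By induction, the live levels during
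$(\theta_n,\theta_{n+1})$ are exactly the $X_{\theta_n}\pm a$, $a\in D_n$. At
time $\theta_n$, they are the same levels together with $X_{\theta_n}$. In
particular, they are finite in number at each time before $\zeta$.

If $a/b$ is irrational, proposition~\ref{p.euclid} shows that the path $w(t)=t$
has infinitely many live levels at time $5(a+b)$. For this path
$\zeta=\sum_ne_n$, whence the bound. If all ratios are rational, the $D_n$ lie in
a fixed lattice, so $\inf_ne_n>0$ and $\zeta=\infty$.

Assume that the elements of $\HH$ are mirrors. Since $X_{\theta_n}$ is live at
time $\theta_n$, the reflection at this time preserves $Q$ by
proposition~\ref{p.live}. It remains to treat $\{\zeta<\infty\}$, so we may
assume that $e_n\to0$. Then $e_{n+1}<2e_n$ for infinitely many $n$, and for these
$n$ the set $D_n$ contains $e_n$ and $e_n+e_{n+1}$. By lemma~\ref{l.persist},
patterns with two elements of arbitrarily small sum hold at time $\zeta$.
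Propositions~\ref{p.live} and~\ref{p.ocone} show that $X$ is an Ocone local
martingale after $\zeta$.

Conversely, let $a\in\HH$. This level is live until time $T_a$, so either $T_a$
is one of the $\theta_n$ or $T_a\ge\zeta$. On the event
$\{T_a=\theta_n<\infty\}\in\FF_{\theta_n}$, the map $\rho_a$ is the reflection at
time $\theta_n$. On the event $\{\zeta\le T_a,\ \zeta<\infty\}\in\FF_\zeta$, it
acts only on the path after $\zeta$, whose conditional law has every level as a
mirror. Elsewhere it is the identity. Hence $\rho_a$ preserves $Q$.
\end{proof}

For instance, a process with mirrors $0$, $1$ and $\sqrt2$ may run at unit speed
and choose its direction at random at each time $\theta_n$, but only up to the
finite time $\sum_ne_n$.

Chaumont and Vostrikova~\cite{CV} related their problem to the events which are
invariant under reflections. For a finite family, we get the following.

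\begin{corollary}
Let $\HH$ and $R$ be as in the first part of theorem~\ref{t.main}. Under the
Wiener measure $P$, every event which is almost surely invariant under all the
$\rho_H$, $H\in\HH$, belongs to $\FF_{\tau_R}$ up to a null set.
\end{corollary}

\begin{proof}
Let $E$ be such an event, with $P[E]>0$. The elements of $\HH$ are mirrors of
$Q=P[\,\cdot\,|E]$, so $X$ is an Ocone local martingale after $\tau_R$ under $Q$.
Its clock is determined by its quadratic variation, so it is $A_t=t$ since
$Q\ll P$. Thus, under $Q$ as under $P$, the increments after $\tau_R$ form a
Brownian motion independent of $\FF_{\tau_R}$. The density $\one_E/P[E]$
therefore has an $\FF_{\tau_R}$-measurable version.
\end{proof}

Finally, one more invariance removes the initial stretch.

\begin{corollary}
Let $M$ satisfy the assumptions of theorem~\ref{t.three} or of the first part of
theorem~\ref{t.main}. If $M$ is almost surely unbounded and
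$(M_{1+t}-M_1)_{t\ge0}$ has the same law as $M$, then $M$ is an Ocone local
martingale.
\end{corollary}

\begin{proof}
Conditionally on $\{\tau_R\le n\}$, the process $(M_{n+t}-M_n)_{t\ge0}$ is an
Ocone local martingale. Unconditionally, it has the law of $M$. Since $\tau_R$ is
almost surely finite, the law of $M$ is a limit in total variation of laws which
are invariant under $k_t$ for all $k\in O(d)$ and $t\ge0$. It has the same
invariance, and lemma~\ref{l.ocone} applies.
\end{proof}

\end{document}
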